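\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\oG}{\overline G}
\newcommand{\oH}{\overline H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Projective permutation modules]{On groups of Lie type whose principal projective module is a permutation module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite simple group of Lie type in characteristic $p$. We determine when the projective cover of the trivial $G$-module in characteristic $p$ is a permutation module. This happens for the groups $PSL(2,2^f)$ and in nine further cases. The result settles the case left open by Malle and Robinson, and completes the classification of the finite simple groups with this property.
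\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple group of Lie type in defining characteristic $p$, and let $k$ be an algebraically closed field of characteristic $p$. The smallest projective $kG$-module is the Steinberg module, whose character $St$ is completely known. Far less is known about the projective cover of the trivial module. In general there is no formula even for the degree of its character $\Phi_G$. This module is a direct summand of the permutation module $k[G/H]$ for every $p'$-subgroup $H$, so $\Phi_G(1)\le |G:H|$. In this paper we decide when equality holds.

Following Malle and Robinson \cite{MR}, we say that a finite group $X$ has {\it property $(I_p)$ with respect to $H$} if $k[X/H]$ is the projective cover of the trivial module. A $p$-solvable group has this property with respect to a Hall $p'$-subgroup. The property passes to composition factors, so the main problem concerns simple groups.

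Malle and Weigel \cite{MW} found the simple groups with $\Phi_X(1)=|X|_p$. Their result was extended, in defining characteristic, to all projective modules of this dimension by Zalesski \cite{Z}, and to $p$-vanishing characters by Pellegrini and Zalesski \cite{PZ}. Malle and Robinson classified the simple groups with $(I_p)$, with two omissions. The first was $J_4$ for $p=11$, since settled by M\"uller \cite{Mu}. The second was the groups of Lie type in characteristic $p$. There they obtained the answer in small rank, in particular for $PSL(2,q)$, $PSU(3,q)$ and exceptional groups of small rank, and pointed to the lack of decomposition numbers as the obstacle. Our main result covers all ranks and all fields.

\begin{theo}\label{main}
A simple group of Lie type in characteristic $p$ has property $(I_p)$ if and only if it is one of the following:
\begin{itemize}
\item[(1)] $p=2$: $PSL(2,2^f)$ with $f\ge2$, $PSL(3,2)$, $PSU(4,2)$, $Sp(4,2)'$, $G_2(2)'$;
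\item[(2)] $p=3$: $PSp(4,3)$, ${}^2G_2(3)'$;
\item[(3)] $p\in\{5,7,11\}$: $PSL(2,p)$.
\end{itemize}
\end{theo}

The Tits group is counted here as a group of Lie type in characteristic $2$. Suitable subgroups $H$ are tabulated in Section \ref{tab}. Together with \cite{MR} and \cite{Mu}, the theorem determines all pairs $(X,p)$ with $X$ simple and having $(I_p)$. By Lemma \ref{h} it can be restated in terms of fixed vectors.

\begin{corol}
Let $G$ be a simple group of Lie type in characteristic $p$ that is not listed in Theorem $\ref{main}$. Then every $p'$-subgroup of $G$ fixes a non-zero vector in some non-trivial simple $kG$-module.
\end{corol}

Our use of the Harish-Chandra restriction follows \cite{PZ}. There decomposition numbers are avoided altogether. One keeps only a proper $p$-vanishing character, studies its Harish-Chandra restrictions and its inner products with a few known characters, and starts an induction from groups of small rank. We consider the $p$-vanishing character $1_H^G$. If it equals $\Phi_G$, its Harish-Chandra restrictions prescribe the number of $H$-orbits on various flag spaces. This keeps $H$ out of the parabolic subgroups. It also makes $H$ transitive in rank $1$, and transitive on vectors for $SL(n,p)$ and, with $p$ odd, $Sp(n,p)$.

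In the inductive step we use the number $h(G)=|G|/\Phi_G(1)$. Induction removes every overgroup of $H$ that involves a large group of Lie type. For most of the remaining overgroups $M$ we show that $h(M)<h(G)$. The others are excluded by pairing $1_H^G$ with the Steinberg character, or with a few small highest weight modules.

The inheritance properties in Lemma \ref{h} are due to Willems \cite{Wi} and Malle and Robinson. The latter also used the Steinberg character in this way for $PSU(3,q)$ \cite[Proposition 5.7]{MR}. Counting invariants in small tensor powers is familiar from the work of Guralnick and Tiep on Larsen's conjecture \cite{GT}. Our proof depends on the classification of finite simple groups through the results we quote. It involves no machine computation beyond what is contained in those results.

\begin{notation}
We write $\mathbf G$ for a simple simply connected algebraic group over $k$, and $G=\mathbf G^F$ for the fixed point group of a Steinberg endomorphism. For orthogonal types we replace $G$ by its quotient $\Omega^\ep(n,q)$. Bars denote images modulo $Z(G)$, and $\oG$ is assumed simple, except that $G={}^2F_4(2)$ is allowed. The field has order $q=p^f$. We put $SL^+=SL$ and $SL^-=SU$, and identify $\ep=\pm$ with $\pm1$.

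For a classical group, $V$ is the natural module, of dimension $n$, with scalars extended to $k$ when required. Its Frobenius twists are $V^{(p^i)}$. The {\it type} of a semisimple element is the list of multiplicities of its eigenvalues on $V$. We denote by $[M:k]$ the number of trivial composition factors of a module $M$, and by $M^H$ the $H$-fixed space. The Frobenius group of order $20$ is $F_{20}$.

We use Aschbacher's theorem in the form of \cite[Theorem 1.2.1]{KL}, with the classes $\cC_1,\dots,\cC_8$ as defined in \cite[Chapter 4]{KL}. A proper subgroup of a classical group $G$ lies in a member of some $\cC_i$, or belongs to the class $\cS$. In the latter case it is almost simple modulo scalars. Its quasi-simple normal subgroup is then absolutely irreducible, is not defined over a subfield, and fixes no form other than that defining $G$.

Facts on individual small groups are taken from \cite{Atl}. Results of \cite{MR} are numbered as in the arXiv version.
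\end{notation}

\section{Permutation characters and the Harish-Chandra restriction}

\subsection{The invariant $h$}
For a finite group $X$ put $h(X)=|X|/\Phi_X(1)$.

\begin{lemma}\label{h}
Let $H$ be a $p'$-subgroup of $X$, let $Y\le X$, and let $N$ be normal in $X$.
\begin{itemize}
\item[(1)] We have $h(H)=|H|$, $h(Y)\le h(X)$ and $h(X)=h(N)h(X/N)$.
\item[(2)] The following are equivalent: $X$ has $(I_p)$ with respect to $H$; $|H|=h(X)$; and $D^H=0$ for every non-trivial simple $kX$-module $D$. If they hold, then $\dim M^H=[M:k]$ for every $kX$-module $M$.
\item[(3)] Suppose that they hold. Then $N$ and $X/N$ have $(I_p)$ with respect to $H\cap N$ and $HN/N$. If $H\le Y$, then $Y$ has $(I_p)$ with respect to $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The character $\Phi_X$ is a summand of the character induced from $\Phi_Y$. The product formula is \cite[Lemma 2.6]{Wi}.

(2) The projective cover of $D$ occurs $\dim D^H$ times in $k[X/H]$, and taking $H$-fixed points is exact.

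(3) This follows from (1) and (2).
\end{proof}

\subsection{The Harish-Chandra restriction}
From here to the end of Section \ref{exc}, $G$ has $(I_p)$ with respect to $H$. The centre of $G$ is a $p'$-group, so it lies in $H$, and $|\oH|=h(\oG)$.

\begin{lemma}\label{hc}
Let $P=UL$ be a parabolic subgroup of $G$, with unipotent radical $U$.
\begin{itemize}
\item[(1)] If $U\le P_0\le P$, then the number of $H$-orbits on $G/P_0$ is $[k[G/P_0]:k]$.
\item[(2)] If $P\ne G$, then $H$ is not contained in $P$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The Harish-Chandra restriction of $1_H^G$ to $L$ is the permutation character of $L$ on the $U$-orbits in $G/H$. So it contains the trivial character of $P_0/U$ with multiplicity $|P_0\backslash G/H|$. By reciprocity this multiplicity is $(\Phi_G,1_{P_0}^G)=[k[G/P_0]:k]$.

(2) As $|G:P|$ is prime to $p$, we have $k[G/P]=k\oplus M$, where $M\neq0$ has no trivial quotient. A simple quotient of $M$ has a non-zero $P$-fixed vector. Now apply Lemma \ref{h}(2).
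\end{proof}

\section{Three tests}

Let $x\in G$ be semisimple. Then $St(x)=\pm|C_G(x)|_p$, and the sign is positive exactly when the relative ranks of $\mathbf G$ and $C_{\mathbf G}(x)^\circ$ have the same parity \cite[Theorem 6.5.9]{Ca}.

\begin{lemma}\label{st}
We have $\sum_{x\in\oH}St(x)=0$. In particular, if $St(x)\ge-|G|_p/B$ for all non-central $x\in H$, then $|\oH|>B$.
\end{lemma}

\begin{proof}
The Steinberg module is simple and non-trivial, so it has no non-zero $H$-fixed vector.
\end{proof}

We need the composition factors of $V\otimes V^*$ (see \cite{Lu}). Let $G=SL^\ep(n,q)$ with $n\ge3$, or $G=\Omega^\ep(n,q)$ with $q$ odd and $n\ge7$. Then all these factors are $p$-restricted. The number of trivial ones is $2$ if $p\mid n$, and $1$ otherwise. By Lemma \ref{h}(2), this number is $\dim\End_H(V)$.

\begin{lemma}\label{tw}
Let $G$ be one of these groups, with $p\nmid n$, and let $0<i<f$. Then $H$ is irreducible on $V\otimes V^{(p^i)}$. Hence $H$ is primitive on $V$ over $k$. Moreover, as an $H$-module, $V^{(p^i)}$ is not the product of $V$ or $V^*$ with a linear character.
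\end{lemma}

\begin{proof}
By Steinberg's tensor product theorem, $(V\otimes V^*)\otimes(V\otimes V^*)^{(p^i)}$ has exactly one trivial composition factor. This gives irreducibility. A system of imprimitivity $\{V_j\}$ would give the proper submodule $\bigoplus V_j\otimes V_j^{(p^i)}$. Finally, $V\otimes V$ and $V\otimes V^*$ are reducible.
\end{proof}

\begin{lemma}\label{cas}
Let $p$ be odd. Decompositions of $V$ are taken over $k$.
\begin{itemize}
\item[(1)] If $G=SL^\ep(n,q)$, $n\ge4$ and $p\ge5$, then $H$ preserves no decomposition of $V$ into $t\ge2$ summands of equal dimension.
\item[(2)] If $G=\Omega^\ep(n,q)$, $n\ge7$, and $H$ stabilizes a non-degenerate subspace other than $0$ and $V$, then $p=3$ and $3\mid n$.
\item[(3)] Let $G=\Omega^\ep(n,q)$, $n\ge6$ and $p\ge5$. If $H$ preserves an orthogonal decomposition of $V$ into $t\ge2$ summands of dimension $m$, then $m=1$, $p=5$ and $5\mid n+2$.
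\end{itemize}
\end{lemma}

\begin{proof}
Let $\lam$ be a dominant weight of $GL_n$ with coordinate sum $0$, or of $SO_n$. The Casimir element acts on the Weyl module $V(\lam)$ as the scalar $c(\lam)=(\lam,\lam+2\rho)$, and on the trivial module as $0$. Suppose that all dominant weights $\mu\le\lam$ are $p$-restricted. Then the composition factors of $V(\lam)$ stay simple on $G$. Hence $V(\lam)^H\ne0$ implies $p\mid c(\lam)$.

Since $H$ is a $p'$-group, $\dim V(\lam)^H$ can be computed after lifting $H$ and the given decomposition to $\mathbb C$. So it suffices to find invariants of the complex stabilizer $X$ of the decomposition. They exist in the following cases.
$$\begin{array}{l|l|l|l}
X&\lam&\text{condition}&c(\lam)\\\hline
GL_m\wr\fS_t&(2,0,\dots,0,-2)&&4(n+1)\\
&(3,0,\dots,0,-3)&t\ge3&6(n+2)\\
&(1,1,0,\dots,0,-1,-1)&m\ge2&4(n-1)\\\hline
O_a\times O_b&(2,0,\dots,0)&&2n\\
&(4,0,\dots,0)&&4(n+2)\\\hline
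O_m\wr\fS_t&(4,0,\dots,0)&&4(n+2)\\
&(6,0,\dots,0)&t\ge3&6(n+4)\\
&(2,2,0,\dots,0)&m\ge2&4(n-1)
\end{array}$$

For $X=GL_m\wr\fS_t$, the dimension of $\End_X(\Sym^jV)$ is the number of partitions of $j$ into at most $t$ parts. The increase from $j-1$ to $j$ is $\dim V(j,0,\dots,0,-j)^X$. Similarly $\dim\End_X(\Lambda^2V)=2$ if $m\ge2$, which gives the third line.

For $X=O_m\wr\fS_t$, the same partitions count the invariants in $\Sym^{2j}V$. For $O_a\times O_b$ there are $j+1$ such invariants. The increase from $j-1$ to $j$ is now $\dim V(2j,0,\dots,0)^X$.

For the last line use $\Sym^2(\Lambda^2V)=V(2,2,0,\dots,0)\oplus\Lambda^4V\oplus\Sym^2V$. On the left $X$ has at least two independent invariants. It has none in $\Lambda^4V$ and one in $\Sym^2V$.

The condition on the weights $\mu$ holds for $(2,0,\dots,0)$ when $p\ge3$, for $(6,0,\dots,0)$ when $p\ge7$, and for the others when $p\ge5$. Comparing the values of $c(\lam)$ gives all three assertions.
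\end{proof}

\section{Estimates of orders}

The projective cover of the trivial module of $SL(2,q)$ has dimension $(2^f-1)q$; see \cite{Bu} or the proof of \cite[Proposition 5.3]{MR}. So
$$u:=h(SL(2,q))=\frac{q^2-1}{2^f-1}\ \ge\ p^2-1 .$$
Put $B_p(n)=(p^2-1)^{(n-1)/2}$ for $n$ odd, and $B_p(n)=(p^2-1)^{(n-2)/2}(p-1)$ for $n$ even.

\begin{lemma}\label{low}
Let $p$ be odd and $j=\lfloor n/2\rfloor$.
\begin{itemize}
\item[(1)] $h(PSL^\ep(n,q))\ge u^j(q-\ep)^{n-j-1}h(\fS_j)/(n,q-\ep)$.
\item[(2)] $h(PSp(n,q))\ge u^j$ for $n\ge4$.
\item[(3)] For $n\ge7$, the number $h(P\Omega^\ep(n,q))$ is at least $u^j$ if $n$ is odd, and at least $u^{j-1}(p-1)$ if $n$ is even.
\item[(4)] If $n\ge8$ is a power of $2$, then $h(P\Omega^+(n,q))\ge 2^{j-4}u^j$.
\end{itemize}
In particular, $h(\oG)\ge B_p(n)$ for all these groups when $n\ge7$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{h}(1) to suitable subgroups. For (1) take $(GL^\ep(2,q)\wr\fS_j)\times GL^\ep(1,q)^{n-2j}$ in $GL^\ep(n,q)$. For (2) take $SL(2,q)\wr\fS_j$.

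For (3), write $V$ as an orthogonal sum of $4$-spaces of plus type and one space of dimension at most $4$. We have
$$h(O(1,q))=2,\quad h(O^\pm(2,q))\ge2(q-1),\quad h(O(3,q))=2u,\quad h(O^+(4,q))=2u^2,$$
and $h(O^-(4,q))=2u(q^2+1)/(2^f+1)\ge2u(p-1)$. Passing from $O^\ep(n,q)$ to $P\Omega^\ep(n,q)$ divides $h$ by at most $8$. It divides $h$ by $4$ if $n$ is odd, or if $4\mid n$ and $\ep=-$. Multiplying out gives (3).

For (4) take $O^+(4,q)\wr R$, where $R$ is a Sylow $2$-subgroup of $\fS_{n/4}$.
\end{proof}

\begin{lemma}\label{aut}
Let $p$ be odd. Let $T$ be a non-abelian simple $p'$-group with an irreducible projective complex representation of degree $n\ge3$.
\begin{itemize}
\item[(1)] If $n\ge7$, then $|\Aut T|<B_p(n)$, unless $T=\Omega^+(8,2)$ and $n=8$.
\item[(2)] If $n\le6$, then $p\ge5$, and $|\Aut T|$ is at most
$$\begin{array}{c|ccc}
&n=3&n=4,5&n=6\\\hline
p=5&336&336&12096\\
p=7&1440&51840&51840\\
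p\ge11&1440&51840&26127360
\end{array}$$
For $p=7$ and $n=4$, either $T=PSU(4,2)$ or $|\Aut T|\le1440$.
\end{itemize}
\end{lemma}

\begin{proof}
If $p=3$, then $T={}^2B_2(Q)$ with $Q\ge8$. Here $|\Aut T|<Q^6$ and $n\ge(Q-1)\sqrt{Q/2}\ge14$, which gives the claim. So let $p\ge5$.

If $T=\fA_m$ with $m\ge8$, then $m<p$ and $m\le n+1$. Grouping the factors of $m!$ as $(2\cdot3\cdot4)(5\cdot6)(7\cdot8)\cdots$ gives $m!<B_p(n)$.

For the other groups with $n\le250$ we use the tables of \cite{HM}. They give (2). For $7\le n\le12$, the groups with $|\Aut T|\ge B_5(7)=13824$ are the following, with the degrees in brackets:
\begin{quote}
$Sp(6,2)$ $[7,8]$; $\Omega^+(8,2)$ $[8]$; $PSL(3,4)$ $[8,10]$; $PSU(4,2)$, $M_{22}$ $[10]$; $PSU(5,2)$ $[10,11]$; $M_{12}$ $[10,11,12]$; $PSL(2,25)$, $PSU(3,4)$, $PSp(4,5)$, $G_2(4)$, $Suz$ $[12]$.
\end{quote}
Take for $p$ the least odd prime not dividing $|T|$. Then (1) holds in each case except $\Omega^+(8,2)$. The closest cases are $|Sp(6,2)|=1451520<120^3$ and $|\Aut PSU(5,2)|=27371520<6\cdot48^4$.

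For $13\le n\le250$ the tables give $|\Aut T|\le4^n<B_5(n)$, except for $PSp(6,3)$ with $n=13,14$ and $Co_1$ with $n=24$. For these two groups $p\ge11$ and $|\Aut T|\le6^n<B_{11}(n)$.

Let $n>250$. Sporadic groups have $|\Aut T|<4^{250}$. If $T$ is of Lie type, of absolute rank $l$ and with parameter $Q$, then \cite{LaS} gives $Q^l\le4n$. Hence $|\Aut T|\le Q^{4l^2+4l}\le(4n)^{4\log_2(4n)+4}<4^n$.
\end{proof}

\begin{lemma}\label{S}
Let $p$ be odd. Let $G$ be $SU(n,q)$ with $n\ge4$, or $\Omega^\ep(n,q)$ with $n\ge7$, or, with $f\ge2$, $SL(n,q)$ with $n\ge3$ or $Sp(n,q)$ with $n\ge4$. Then $H\notin\cS$.
\end{lemma}

\begin{proof}
Suppose that $H\in\cS$, and let $T$ be the socle of $\oH$. As $H$ is a $p'$-group, $V$ lifts to characteristic $0$. So Lemma \ref{aut} applies, and $h(\oG)=|\oH|\le|\Aut T|$.

For $n\ge7$ this contradicts Lemma \ref{low}, unless $T=\Omega^+(8,2)$, $n=8$ and $p\ge11$. In that case $V$ is the reduction of the $E_8$-lattice, and $G=\Omega^+(8,p)$. The non-trivial coset of $T$ in $W(E_8)/\{\pm1\}$ consists of elements of determinant $-1$. So $|\oH|=174182400<120^4\le h(\oG)$, a contradiction.

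Let $n\le6$ and $f\ge2$. Then $u\ge208$ if $p=5$, and $u\ge800$ if $p\ge7$. Lemma \ref{low} gives $h(\oG)\ge u^{\lfloor n/2\rfloor}$ for $n\ge4$, and $h(\oG)\ge u(q-1)/3\ge1664$ for $n=3$. These bounds exceed those of Lemma \ref{aut}(2).

Finally let $G=SU(n,p)$ with $n\le6$. Lemma \ref{low}(1) gives
\begin{equation}\label{u4}
h(PSU(4,5))\ge3456,\quad h(PSU(4,7))\ge9216,\quad h(PSU(4,p))\ge86400\ \ (p\ge11).
\end{equation}
It also gives $h(\oG)\ge2u^2(p+1)^2/5$ for $n=5$, and $h(\oG)\ge u^3(p+1)^2$ for $n=6$. The only case left is $T=PSU(4,2)$ in $PSU(4,7)$. This is impossible, as $3^4$ does not divide $|PSU(4,7)|$.
\end{proof}

\section{The base of the induction}\label{base}

The groups in Theorem \ref{main} are shown to have $(I_p)$ in Section \ref{tab}, independently of what follows. We call them {\it listed}. For the converse, let $\oG$ be a counterexample of least order. Lemma \ref{h}(3) and \cite[Theorem 3.1]{MR} give the following principle.

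\begin{itemize}
\item[(R)] If $H\le Y<G$, then every non-abelian composition factor of $Y$ has $(I_p)$. If such a factor is of Lie type in characteristic $p$, it is listed. If it is $\fA_t$ and $p=2,3,5$, then $t\le6,5,8$, respectively.
\end{itemize}

\subsection{Groups of BN-pair rank $1$}

\begin{propo}
The group $G$ does not have BN-pair rank $1$.
\end{propo}

\begin{proof}
For $PSL(2,q)$ and $PSU(3,q)$ this is contained in \cite[Theorem 3.1, Propositions 5.3 and 5.7]{MR}. Let $G$ be a Suzuki or Ree group, with Borel subgroup $B$. Then $1_B^G=1_G+St$, so $G=HB$ by Lemma \ref{hc}(1). But these groups have no proper factorization \cite{HLS}.
\end{proof}

\subsection{Groups transitive on vectors}

\begin{lemma}\label{43}
Let $G=SL^\ep(4,3)$. Then $|\oH|>243$, and $\oH$ is not of shape $2^4.F_{20}$ with faithful action on $2^4$.
\end{lemma}

\begin{proof}
Elements of type $(2,2)$ have $St=9$. Elements of type $(3,1)$ have $St=27$ if $\ep=+$, and do not occur if $\ep=-$. Hence $St\ge-3$ on $G$, and $|\oH|>243$ by Lemma \ref{st}.

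A group $2^4.F_{20}$ has at least $15$ involutions, on which $St\ge9$. It has $64$ elements of order $5$, which are regular. So the sum in Lemma \ref{st} would be at least $729+15\cdot9-64-240\cdot3>0$.
\end{proof}

\begin{propo}\label{tr}
The group $G$ is not $SL(n,p)$ with $n\ge3$, nor $Sp(n,p)$ with $n\ge4$ and $p$ odd.
\end{propo}

\begin{proof}
The module of functions on $\mathbb F_p^n$ is filtered by the truncated symmetric powers of degrees $0,\dots,n(p-1)$. The first and last are trivial. By \cite{ZS}, the others are simple, non-trivial and $p$-restricted, with one exception: for $Sp(n,p)$ the middle one has two factors of this kind. By Lemma \ref{hc}(1), $H$ is therefore transitive on the non-zero vectors.

We apply Passman's classification of $p$-solvable doubly transitive groups \cite[Theorem I]{Pa}, together with \cite{Hu}. As $n\ge3$, either $H\le\Gamma L(1,p^n)$, or $p^n=3^4$ and $\oH\le2^4.F_{20}$ with faithful action on $2^4$. In the second case $PSp(4,3)$ is listed, and $SL(4,3)$ is excluded by Lemma \ref{43}. So $H\le\Gamma L(1,p^n)$.

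Let $G=Sp(n,p)$. The cyclic group $H\cap GL(1,p^n)$ has order at least $(p^n-1)/n>p^{n/2}-1$. So it is irreducible, and its order divides $p^{n/2}+1$. This gives $p^{n/2}-1\le n$, which is false.

Let $G=SL(n,p)$. Then $p^n-1$ divides $|H|$, which divides $n(p^n-1)/(p-1)$. So $p-1$ divides $n$. A non-central semisimple element of $\Gamma L(1,p^n)$ has all eigenvalue multiplicities at most $n/2$, and is regular if $n$ is prime. By Lemma \ref{st}, $|\oH|>p^{n^2/4}$, and $|\oH|>p^{n(n-1)/2}$ for $n$ prime.

This fails for $n\ge6$. It fails for $n=5$, where $p=2$ and $|H|\le155$. It fails for $n=4$, where $p=2,3,5$ and $|\oH|\le15,80,156$, respectively. For $n=3$ we get the listed group $PSL(3,2)$.
\end{proof}

\section{Linear and unitary groups}

In this section $G=SL^\ep(n,q)$. By Section \ref{base}, either $\ep=+$, $n\ge3$ and $f\ge2$, or $\ep=-$ and $n\ge4$.

\begin{lemma}\label{pn}
The prime $p$ does not divide $n$. Hence $H$ is absolutely irreducible on $V$.
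\end{lemma}

\begin{proof}
Suppose that $p\mid n$. Then $\dim\End_H(V)=2$. So over $k$ the $H$-module $V$ is the sum of two non-isomorphic simple modules. Their dimensions $a,b$ are prime to $p$. Recall that $H$ lies in no proper parabolic subgroup.

If $\ep=+$, the two summands must be conjugate over $\mathbb F_{q^2}$, so $H\le GL(n/2,q^2)$. By (R), $n=4$ and $p=2$. But then $a=b=2$, which is impossible.

If $\ep=-$, then $H\le GU(a,q)\times GU(b,q)$. Since $n\ge4$, (R) gives $q=2$ and $a,b\in\{1,3\}$. As $PSU(4,2)$ is listed, $a=b=3$. Then $H$ is a $3$-group of maximal order. So it is the subgroup of elements of determinant $1$ in the monomial group $(3\wr3)\times(3\wr3)$, and $|\oH|=729$.

In $SU(6,2)$ there is no element of type $(5,1)$, and $St>0$ on type $(4,2)$. We have $St\ge-64$ on types $(4,1,1)$ and $(3,3)$, and $St\ge-16$ on all other types. An element of $H$ of type $(4,1,1)$ or $(3,3)$ is either diagonal, or scalar on one of the two blocks. This leaves at most $81+36$ such elements in $\oH$. The sum in Lemma \ref{st} is thus at least $2^{15}-64\cdot117-16\cdot729>0$, a contradiction.
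\end{proof}

\begin{lemma}
The group $H$ lies in no member of $\cC_2$ or $\cC_3$.
\end{lemma}

\begin{proof}
Otherwise $H$ is imprimitive over $k$. By Lemmas \ref{tw} and \ref{cas}(1), $\ep=-$ and $q\in\{2,3\}$. Note that $n$ is odd if $q=2$.

For $\cC_3$, (R) leaves only $H\le GU(1,q^n).n$ with $n$ an odd prime. Then $|H|\le n(q^n+1)/(q+1)$. This is less than the order of a monomial $p'$-subgroup $(q+1)^{n-1}.n$, a contradiction.

For $\cC_2$, (R) excludes $GL(n/2,q^2).2$. It leaves $GU(m,q)\wr\fS_t$ with $m=1$ or $(m,q)\in\{(3,2),(2,3)\}$. In the last two cases the stabilizer in $H$ of a summand acts on it as a $3$-group or a $2$-group, respectively. The corresponding Sylow subgroups of $GU(3,2)$ and $GU(2,3)$ are monomial. So $H\le GU(1,q)\wr\fS_n$ in all cases, and $n\le5$ by (R). If $n=4$, then $q=3$ and $\oH$ is a $2$-group of order at most $128$, contrary to Lemma \ref{43}.

So $n=5$. The image of $H$ in $\fS_5$ is transitive. It has order $5$ if $q=2$, and lies in $F_{20}$ if $q=3$. Thus $|H|\le405$ or $|H|\le5120$, respectively.

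The Steinberg character is positive on types $(4,1)$, $(3,2)$ and $(2,2,1)$. It is at least $-q^3$ on type $(3,1,1)$, and at least $-q$ elsewhere. An element of type $(3,1,1)$ induces a permutation with at least three cycles. So $H$ has at most $20$ such elements if $q=2$, and at most $6\cdot256$ if $q=3$. Now
$$2^{10}-8\cdot20-2\cdot405>0\quad\text{and}\quad 3^{10}-27\cdot1536-3\cdot5120>0,$$
contrary to Lemma \ref{st}.
\end{proof}

\begin{lemma}
The group $H$ lies in no member of $\cC_4$, $\cC_5$, $\cC_7$ or $\cC_8$.
\end{lemma}

\begin{proof}
A member of $\cC_4$ or $\cC_7$ has a tensor factor $GL^\ep(m,q)$ with $m\ge3$. By (R) and Lemma \ref{pn}, all its tensor factors are $GU(3,2)$. Such a group normalizes an extraspecial group, and is counted in $\cC_6$.

Subfield subgroups, and unitary subgroups of $SL(n,q)$, are excluded by Lemma \ref{tw}. There remain the normalizers of $Sp(n,q)$ and of the orthogonal groups. Here $p$ is odd, since $n$ is odd for $p=2$. By (R), $\ep=-$, and the group normalized is $\Omega(5,3)$, $Sp(4,3)$, or $\Omega^+(4,q)$ with $q\in\{3,5,7,11\}$.

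We have $h(PSp(4,3))=160$, and a subgroup of order $160$ in $PSp(4,3)$ is of shape $2^4{:}D_{10}$. So in the first case $|\oH|\le320$, whereas $h(PSU(5,3))\ge2048$ by Lemma \ref{low}(1). In the second case $\oH$ is $2^4{:}D_{10}$ or $2^4.F_{20}$, contrary to Lemma \ref{43}. In the third case $|\oH|\le2u^2$. This contradicts Lemma \ref{43} if $q=3$, and \eqref{u4} otherwise.
\end{proof}

\begin{propo}
The group $G$ is not linear or unitary.
\end{propo}

\begin{proof}
The class $\cS$ is excluded by Lemma \ref{S} for $p$ odd, and by the solvability of $H$ for $p=2$. So $H$ lies in a member of $\cC_6$. Then $n=r^a$ for a prime $r$ dividing $q-\ep$, and $4\mid q-\ep$ if $r=2$. If $r\le3$, the definition of $\cC_6$ gives $q=p$, and hence $\ep=-$.

We have $\oH\le r^{2a}.Sp(2a,r)$. On the other hand, $G$ has a monomial $p'$-subgroup that maps onto a Sylow $r$-subgroup of $\fS_n$. Hence
\begin{equation}\label{c6}
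(q-\ep)^{n-2}\,r^{(n-1)/(r-1)}\le|\oH|\le n^2\,|Sp(2a,r)|_{p'}<r^{2a^2+3a}.
\end{equation}
Comparing the outer terms gives $n\in\{4,5,8,9,16\}$. In the following cases \eqref{c6} fails.
\begin{itemize}
\item[] $n=5$. For $q=4$ it reads $625\le375$. Otherwise $q-\ep\ge10$, and it implies $5000\le3000$.
\item[] $n=9$. For $p=2$ it reads $3^{11}\le32805$. Otherwise it implies $81\cdot6^7\le4199040$.
\item[] $n=16$. For $p=3$ it implies $2^{43}\le2^{44}/3^5$. Otherwise it implies $2^{57}\le2^{44}$.
\item[] $n=8$ and $p\ge7$. For $p=7$ it reads $2^{25}\le13271040$. Otherwise it implies $2^7\cdot12^6\le92897280$.
\end{itemize}

Let $n=8$ and $p=3$. The group $Sp(6,2)$ has no subgroup of index $81$ or $162$, so its $3'$-subgroups have index at least $324$. Then $|\oH|\le64\cdot4480<2^{19}$, contrary to \eqref{c6}.

Let $n=4$, so that $\oH\le2^4.\fS_6$ and $p\equiv3\pmod4$. For $p\ge11$ this contradicts \eqref{u4}. For $p=3$, the group $\oH$ is a $2$-group or lies in $2^4.F_{20}$, contrary to Lemma \ref{43}. For $p=7$ we pass to the quotient $\Omega^-(6,7)$, acting on $\Lambda^2V$. The group $4\circ2^{1+4}$ has six distinct weights on this space, all with values $\pm1$. So $H$ permutes six orthogonal lines, contrary to Lemma \ref{cas}(3).
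\end{proof}

\section{Symplectic and orthogonal groups}

\subsection{Even characteristic}

\begin{propo}
The group $G$ is not $Sp(2m,q)$ or $\Omega^\pm(2m,q)$ with $q$ even.
\end{propo}

\begin{proof}
We may assume that $m\ge2$, and that $m\ge4$ in the orthogonal case. The group $H$ has odd order, fixes no non-zero vector of $V$, and lies in no proper parabolic subgroup. So $V$ is an orthogonal sum of non-trivial simple non-degenerate $\mathbb F_qH$-modules $V_i$.

A group of odd order has no non-trivial self-dual absolutely simple module. Hence the adjoint involution is non-trivial on the field $\End_H(V_i)$. This field therefore has order $q^{2e_i}$ for some $e_i$, and $H$ acts on $V_i$ as an absolutely irreducible subgroup of $GU(a_i,q^{e_i})$. Each $a_i$ is odd, and $\sum a_ie_i=m$. By (R), either $a_i=1$, or $a_i=3$ and $q^{e_i}=2$.

The module $V\otimes V$ is filtered by $\Lambda^2V$ (twice) and $V^{(2)}$, and $[\Lambda^2V:k]\le2$ by \cite{Lu}. So $\sum2e_i\le\dim\End_H(V)\le4$. It follows that $m=2$, or $q=2$ and $m\in\{3,4,6\}$. In the latter cases $H\le GU(m,2)$, and so (R) excludes $m=6$.

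Let $m=2$. As $Sp(4,2)'$ is listed, $q\ge4$. Then $|H|\le(q+1)^2<q^3$, and $|St(x)|\le q$ for $1\ne x\in H$. This contradicts Lemma \ref{st}.

Let $m=3$. Then $H=3\wr3$. Its six elements with a $4$-dimensional fixed space have $St=-16$. Elements with centralizer $GU(3,2)$ have $St=8$, and $St\ge-4$ on the rest. The sum in Lemma \ref{st} is at least $512-6\cdot16-74\cdot4>0$.

Let $m=4$. Then $|H|\le243$ and $H\le GU(4,2)\le\Omega^+(8,2)$. This excludes $Sp(8,2)$ by (R). It also excludes $\Omega^-(8,2)$, because $V^H=0$ implies that only one $H$-invariant quadratic form polarizes to the given bilinear form. In $\Omega^+(8,2)$, a non-trivial semisimple element with $|St|>8$ has centralizer $GU(4,2)$, so $St=64$. Lemma \ref{st} gives $|H|>512$, a contradiction.
\end{proof}

\subsection{Odd characteristic}

\begin{propo}
The group $G$ is not $Sp(n,q)$ with $q$ odd.
\end{propo}

\begin{proof}
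By Section \ref{base}, $n\ge4$ and $f\ge2$. So $\cC_6$ and $\cC_8$ are empty. Every non-parabolic member of $\cC_1,\dots,\cC_4$ or $\cC_7$ has a composition factor of Lie type over $\mathbb F_q$ or an extension of it. No such factor is listed. In $\cC_5$, (R) leaves only the normalizer of $Sp(4,3)$. There $|\oH|\le320<u^2$, contrary to Lemma \ref{low}(2). The class $\cS$ is excluded by Lemma \ref{S}.
\end{proof}

\begin{propo}
The group $G$ is not $\Omega^\ep(n,q)$ with $q$ odd and $n\ge7$.
\end{propo}

\begin{proof}
Parabolic subgroups and the class $\cS$ are excluded by Lemmas \ref{hc} and \ref{S}. The classes $\cC_3$ and $\cC_5$, and the members of $\cC_2$ of type $GL(n/2,q).2$, are excluded by (R). There are three further cases.

\smallskip
(1) {\it The group $H$ preserves an orthogonal decomposition $V=V_1\perp\dots\perp V_t$ with $t\ge2$.} We may assume that either $t=2$ and $H$ fixes both summands, or $H$ is irreducible and the summands have a common dimension $m$.

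Let $p\ge5$. By Lemma \ref{cas} and (R), we have $p=5$, $m=1$ and $n=8$, so $\ep=+$. A $5'$-subgroup of $\fS_8$ has index at least $10$. Hence $|\oH|\le2^6\cdot4032<24^4$, contrary to Lemma \ref{low}(4).

Let $p=3$ and $f\ge2$. By (R), $\dim V_i\le2$ and $t\le5$. So $n\in\{8,10\}$, contrary to Lemma \ref{tw}.

Let $q=3$. By (R), $\dim V_i\le5$, and a summand of dimension $4$ has plus type. We claim that the stabilizer $H_i$ of $V_i$ preserves a frame of $V_i$, that is, a decomposition into orthogonal non-degenerate lines.

If $\dim V_i\le4$, then $H_i$ acts on $V_i$ as a $2$-group, and the Sylow $2$-subgroups of $O(V_i)$ preserve frames. In dimension $4$ we may even prescribe the common norm $1$ or $-1$ of the frame. Indeed, both kinds of frame exist, and their stabilizers have index $3$. If $\dim V_i=5$, then $H\cap\Omega(V_i)$ has order $160$ by Lemma \ref{h}(3), so it is $2^4{:}D_{10}$. The five weight spaces of its normal subgroup $2^4$ form an $H_i$-invariant frame of isometric lines. The claim follows.

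If $H$ is irreducible, the translates of a frame of $V_1$ form an $H$-invariant frame of $V$. Its lines are isometric, because $H$ is transitive on them. If $H$ is reducible, then $n=9$ by Lemma \ref{cas}(2), and the summands have dimensions $4$ and $5$. We then choose the two frames with the same norm. In both cases $H\le O(1,3)\wr\fS_n$ with $n\ge7$, contrary to (R).

\smallskip
(2) {\it The group $H$ lies in a member of $\cC_4$ or $\cC_7$.} By (R), $q\in\{3,5,7,11\}$. Each of the $t$ tensor factors is of type $Sp(2,q)$, $O(3,q)$, $O^+(4,q)$, $Sp(4,3)$ or $O(5,3)$. The values of $h$ on their projective similarity groups are
$$u,\quad u,\quad 2u^2,\quad 5u^2,\quad 5u^2,$$
respectively, where $u=8$ in the last two cases.

If $n=8$, the factors are $Sp(2,3)$ and $Sp(4,3)$, and $\ep=+$. Then $|\oH|\le5u^3<u^4$. If $n\ge9$, then $|\oH|$ is at most $t!$ times the product of the above values. This is at most $2u^2$, $4u^3$, $10u^3$ for $n=9,12,15$, and at most $50u^4$ for $t=2$ and $n\ge16$. For $t\ge3$ it is at most $t!\,u^t$ with $n=2^t\ge16$, or at most $t!\,(5u^2)^t$ with $n\ge3^t$. All these numbers are less than $u^{\lfloor(n-1)/2\rfloor}$. In each case we contradict Lemma \ref{low}.

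\smallskip
(3) {\it The group $H$ lies in a member of $\cC_6$.} Then $n=2^a$, $\ep=+$ and $\oH\le2^{2a}.O^+(2a,2)$. For $n=8$, a triality automorphism maps this member into $\cC_2$ \cite{K1}, so case (1) applies.

For $n\ge16$, Lemma \ref{low}(4) gives $2^{n/2-4}u^{n/2}\le|\oH|<2^{2a^2+a+1}$. This forces $n=16$ and $p=3$, with $|\oH|\ge2^{28}$. But $O^+(8,2)$ has no subgroup of index $3^5$. So its $3'$-subgroups have order at most $716800$, and $|\oH|\le2^8\cdot716800<2^{28}$.
\end{proof}

\section{Exceptional groups}\label{exc}

Let $M$ be a maximal subgroup of $\oG$ containing $\oH$. It is not parabolic, and $|\oH|=h(M)$.

\subsection{Groups of BN-pair rank $2$}
Exceptional groups of small rank were already treated in \cite{MR}. We include the short arguments that our estimates provide. The lists of maximal subgroups are in \cite{Co,K2,K3,Ma}.

\begin{propo}
The group $G$ is not ${}^3D_4(q)$, ${}^2F_4(q)$ or $G_2(q)$.
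\end{propo}

\begin{proof}
Let $G={}^3D_4(q)$. Non-trivial semisimple elements have $|St|\le q^4$, so $|H|>q^8$. For $q\ge3$, (R) leaves the torus normalizers and, for $q$ even, $SL(2,q^3)\times SL(2,q)$. Hence $|H|\le24(q^2+q+1)^2<q^8$. For $q=2$, each non-parabolic maximal subgroup $M$ has $h(M)\le147<2^8$.

Let $G={}^2F_4(q)$, where $q=2^{2m+1}$. Non-trivial semisimple elements have $|St|\le q^3$, so $|H|>q^9$. For $q\ge8$, (R) leaves only torus normalizers. They have order at most $96(q+\sqrt{2q}+1)^2<q^9$. For $q=2$, the Tits group has index $2$ in $G$, so it has $(I_2)$ if and only if $G$ does. Its maximal subgroups show that a subgroup of odd order has order at most $351<2^9$.

Let $G=G_2(q)$ with $q\ge3$. By (R), $M$ is one of the following:
\begin{itemize}
\item[(a)] a group of type $A_1A_1$, with $q$ even or $q\in\{3,5,7,11\}$, and then $h(M)=u^2$;
\item[(b)] $J_2$ with $q=4$, or $J_1$ with $q=11$;
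\item[(c)] $G_2(2)$, ${}^2G_2(3)$, $2^3{\cdot}PSL(3,2)$, $PSL(2,8)$, $PSL(2,13)$ or $PGL(2,11)$, all of order at most $12096$.
\end{itemize}

We have $St(x)\ge-q$ unless $C_G(x)=SU(3,q)$, which requires $q\equiv2\pmod3$. Suppose that $q\not\equiv2\pmod3$, so that $|H|>q^5$. The list gives $|H|\le224$ for $q=3$, and $|H|\le189$ for $q=4$. For $q\ge7$ it gives $|H|\le\max(u^2,12096)<q^5$. Hence $q\equiv2\pmod3$.

If $q$ is even, then $|H|\le(q+1)^2$. This is less than the order of a subgroup $(q+1)^2.3$. If $q\ge11$ is odd, then $h(G)\ge u^2\ge14400$. This excludes (c), and also $J_1$, whose proper subgroups have order at most $660$. In case (a), $M$ maps onto $PGL(2,11)$. That group has no subgroup of index $11$, so it does not have $(I_{11})$.

Finally let $q=5$. Then $G$ contains the $5'$-group $G_2(2)$, so $H=G_2(2)$. The values of $St$ on the non-identity elements of $H$ are bounded below as follows.
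$$\begin{array}{l|ccccccc}
\text{order}&2&3&3&4&6&6&7,8,12\\
\text{number}&315&56&672&756&504&2016&7776\\
St\ge&25&-125&-5&5&-5&-1&-1
\end{array}$$
Indeed, only the $56$ elements of order $3$ and trace $-2$ on the $7$-dimensional module have centralizer $SU(3,5)$. Elements of order $4$ have split centralizers. Elements of order $7$, $8$ or $12$ are regular. A non-regular element of order $6$ has trace $5$ or $2$, whereas the $2016$ elements of order $6$ outside $G_2(2)'$ have trace $-1$. Adding $St(1)=5^6$, the sum in Lemma \ref{st} is at least $4608$, a contradiction.
\end{proof}

\subsection{Groups of higher rank}

\begin{propo}
The group $G$ is not $F_4(q)$, $E_6^\ep(q)$, $E_7(q)$ or $E_8(q)$.
\end{propo}

\begin{proof}
Let $r$ be the rank of $\mathbf G$ and $W$ its Weyl group. Put $\delta=15,21,27,56$ in the four cases. We first show that
\begin{equation}\label{del}
|\oH|>q^\delta .
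\end{equation}
For $E_7$ and $E_8$, a proper semisimple centralizer has at most $36$ or $64$ positive roots, respectively. For $F_4$, those with more than $9$ positive roots have type $B_4$ or $A_1C_3$. For $E_6$, those with more than $15$ have type $D_5T_1$ or $A_1A_5$. In these last four cases the Weyl group of the centralizer is self-normalizing in $W$. So the centralizer has just one rational form, which has the same relative rank as $\mathbf G$, and $St$ is positive. Now \eqref{del} follows from Lemma \ref{st}.

We show that $h(M)\le q^\delta$. By \cite[Theorem 2]{LS1}, one of the following holds:
\begin{itemize}
\item[(a)] $M$ is the normalizer of a maximal $F$-stable subgroup of positive dimension;
\item[(b)] $M$ is of the same type as $G$, over a subfield or twisted;
\item[(c)] $M$ is an exotic local subgroup, or the Borovik subgroup of $E_8(q)$;
\item[(d)] $M$ is almost simple.
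\end{itemize}
Case (b) is excluded by (R). The groups in (c) are $3^3.SL(3,3)$ in $F_4$, $3^{3+3}.SL(3,3)$ in $E_6$, and $5^3.SL(3,5)$, $2^{5+10}.SL(5,2)$, $(\fA_5\times\fA_6).2^2$ in $E_8$. They all satisfy $|M|_{p'}\le q^\delta$.

\smallskip
In case (a), $M$ normalizes a connected reductive subgroup $\mathbf D$, of rank $s$, say. Put $c=q+1$ if $p=2$, and $c=q^2$ otherwise. By (R), each simple component of $\mathbf D^F$ is solvable or has a listed simple factor. The values of $h$ on the simply connected versions of these groups are
$$\begin{array}{cccccccc}
SL(2,2^e)&SL(3,2)&SU(3,2)&Sp(4,2)&G_2(2)&SU(4,2)&SL(2,p)&Sp(4,3)\\
2^e+1&21&27&9&27&81&p^2-1&320
\end{array}$$
A torus of rank $l$ has at most $(q+1)^l$ rational points. Multiplying over the components, we obtain
$$h(\mathbf D^F)\le c^s\,|W(\mathbf D)|_{p'}\quad\text{and}\quad h(\mathbf D^F)\le(3c)^s.$$

If $s=r$, then $|N_{\mathbf G}(\mathbf D):\mathbf D|\cdot|W(\mathbf D)|$ divides $|W|$. So $h(M)\le c^r|W|_{p'}$. For $p=2$ we have $|W|_{2'}=9,405,2835,42525$. For $p=3$ we have $|W|_{3'}=128,640,35840,2867200$. For $p\ge5$ we use $|W|$ itself. In all cases $c^r|W|_{p'}\le q^\delta$.

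If $s<r$, the possibilities for $\mathbf D$ are given by \cite[Theorem 1]{LS3}, with one addition in \cite{CST}. The group $\mathbf D$ is semisimple, with $s\le3,4,5,6$, respectively. Its index in its normalizer is at most $2$ for $F_4$ and $E_6$, and at most $120$ for $E_7$ and $E_8$. The bound $(3c)^s$ again gives $h(M)\le q^\delta$.

\smallskip
In case (d), let $T$ be the socle of $M$. Suppose that $T$ is of Lie type in characteristic $p$. Then it is listed, so either $h(M)\le320$, or $T=PSL(2,2^e)$ and $h(M)\le e(2^e+1)$. In the latter case $\oG$ has a semisimple element of order $2^e+1$, so $2^e+1\le(q+1)^r$. Both bounds are less than $q^\delta$.

The other possibilities for $T$ are determined in \cite{LS2}; we use the corrected list in \cite[Chapter 1]{Li}. It shows that $|\Aut T|_{p'}\le p^\delta$, with three exceptions. All have $p=2$: they are $PSL(4,3)$ in $F_4$, and $\Omega(7,3)$ and $Fi_{22}$ in $E_6$.

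The group $Fi_{22}$ does not have $(I_2)$, by \cite[Theorem 4.1]{MR}. For the other two groups, $|T|_{2'}<5\cdot2^\delta$ and $|\Aut T:T|$ is a power of $2$. So by \eqref{del}, $\oH$ would be a solvable subgroup of $T$ of order divisible by $65$. A Hall $\{5,13\}$-subgroup of $\oH$ would then be cyclic of order $65$. Neither group has an element of this order.
\end{proof}

All families have now been excluded, so there is no counterexample. It remains to check that the listed groups have $(I_p)$.

\section{The table}\label{tab}

For each listed group $X$, the table gives a subgroup $H$ with respect to which $X$ has $(I_p)$. The last column is $|X:H|=\Phi_X(1)$.
$$\begin{array}{c|l|l|c}
p&X&H&\Phi_X(1)\\\hline
2&PSL(2,2^f)&C_{2^f+1}&2^f(2^f-1)\\
2&PSL(3,2)&7{:}3&8\\
2&Sp(4,2)'&3^2&40\\
2&G_2(2)'&3^{1+2}&224\\
2&PSU(4,2)&3^3{:}3&320\\
3&{}^2G_2(3)'&2^3{:}7&9\\
3&PSp(4,3)&2^4{:}D_{10}&162\\
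5&PSL(2,5)&\fA_4&5\\
7&PSL(2,7)&\fS_4&7\\
11&PSL(2,11)&\fA_5&11
\end{array}$$

Each of these groups has a second life in another characteristic or belongs to the series $PSL(2,q)$, so the examples themselves fall within the scope of \cite{MR}. We verify them for completeness.

The first row follows from the formula for $h(SL(2,q))$. In the five rows with $|X:H|=|X|_p$ there is nothing to prove, since $|X|_p$ divides the dimension of every projective module.

For $PSp(4,3)$, the degree $\Phi_X(1)$ is $81$ or $162$. By \cite[Theorem 1.2(3)]{PZ}, or by \cite{MW}, it is not $81$.

The remaining three groups are isomorphic to $PSL(2,9)$, $PSU(3,3)$ and $PSp(4,3)$, and $H$ is a Sylow $3$-subgroup. In these groups the split torus $T$ and the Weyl group $W$ are $2$-groups. The algebra $\End_{kX}(k[X/H])$ is the Yokonuma--Hecke algebra. In it the augmentation ideal of $kT$ generates a nilpotent ideal. The quotient is the Iwahori--Hecke algebra of $W$ with odd parameters, which in characteristic $2$ is $kW$. So the endomorphism algebra is local, and $k[X/H]$ is indecomposable. This completes the proof of Theorem \ref{main}.

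\end{document}
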